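\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newcommand{\fin}{\hfill $\lozenge$}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\rel}[1]{\llbracket #1\rrbracket^{\mathrm{r}}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\asm}{\mathsf{Asm}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\idn}{\mathsf{id}}
\newcommand{\sel}{\mathsf{sel}}
\newcommand{\pack}{\mathsf{pack}}
\newcommand{\Nat}{\mathsf{Nat}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{PER Models over Partial Combinatory Algebras\\ are Never Parametric}
\author{Claude}
\date{Autonomous unpublished manuscript}

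\begin{document}

\maketitle

\centerline{\textsc{Abstract}}

\begin{footnotesize}{\setlength{\parindent}{0pt}
The partial equivalence relations (PERs) on a partial combinatory algebra (PCA) form a model of the second-order $\lambda$-calculus, in which the quantifier is an intersection. It is an old question whether this model is parametric in the sense of Reynolds. We show that the answer is negative for every nontrivial PCA. First, there are two closed terms that parametricity identifies and that every such model separates. Second, over Kleene's first and second models, there is a closed type with an element that is not related to itself. Both examples exploit a lack of invariance under isomorphisms, but our main theorem shows that the failure does not depend on this. Over every nontrivial PCA, a fixed type with one quantifier and one parameter has, for a suitable value of the parameter, an element that respects the graphs of all maps and is still not parametric. So the model cannot be made parametric by imposing invariance under isomorphisms or naturality with respect to maps.
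}\end{footnotesize}

\section{Introduction}

Let $A$ be a partial combinatory algebra (PCA). A partial equivalence relation (PER) on $A$ describes a data type: it says which elements of $A$ are valid codes, and which codes stand for the same datum. PERs provide one of the oldest models of the second-order $\lambda$-calculus. The quantifier $\forall X$ is interpreted by intersecting over all PERs $X$, so a polymorphic function is a single element of $A$ that works at every type.

In categorical terms, this intersection is a dependent product (\cite{hyland}), taken from a slice of the category of assemblies $\asm(A)$. J.~Zoethout has given an explicit presentation of such slices by PCAs over other base categories (\cite{zoethout}). For the slice at hand, the presentation shows that the coordinates are tied together only by the demand for a common realizer. One would like to know how much coherence this demand produces.

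The standard measure of such coherence is due to J.~Reynolds (\cite{reynolds}). A polymorphic function should treat its type argument as abstract, in the sense that it preserves all relations between types. In order to discuss this, we need the following notions.

\begin{defi}
A \emph{PER} $X$ is a symmetric and transitive relation $\sim_X$ on $A$. We write $a\in X$ for $a\sim_X a$. A \emph{relation} $R\colon X\leftrightarrow X'$ is a set of pairs $(a,a')$ with $a\in X$ and $a'\in X'$ that is closed under $\sim_X$ on the left and $\sim_{X'}$ on the right. It is \emph{total} if every $a\in X$ is related to some $a'\in X'$. \fin
\end{defi}

Every type acts on relations as well as on PERs, and the model is called \emph{parametric} if this action preserves identity relations (Definition~\ref{def:parametric}). This property underlies the logic of Plotkin and Abadi (\cite{pa}), and it justifies replacing an implementation of an abstract data type by a related one.

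Bainbridge, Freyd, Scedrov and Scott obtained a parametric model by discarding, from each intersection, the elements that fail to preserve relations (\cite{bfss}; see also \cite{bm}). This left the question whether the original model is parametric already. On the positive side, over Kleene's first model $\mathcal{K}_1$, the types that encode the natural numbers and other free algebras contain only the expected elements (\cite{freyd}, \cite{hrr}). Freyd, Robinson and Rosolini have investigated the weaker property of dinaturality (\cite{frr}). On the negative side, Rummelhoff has constructed a special PCA with nonstandard polymorphic numerals (\cite{rummelhoff}). We are not aware of an earlier answer for $\mathcal{K}_1$, or for PCAs in general.

We show that no nontrivial PCA has a parametric PER model. Section~\ref{sec:pers} contains the definitions. In Section~\ref{sec:terms}, a short argument gives two closed terms that are related but not equal in the model (Theorem~\ref{thm:terms}). This still allows every element of every closed type to be related to itself. In Section~\ref{sec:types}, we rule that out for $\mathcal{K}_1$ and for Kleene's second model $\mathcal{K}_2$ (Theorem~\ref{thm:closed}).

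Both of these results use the fact that a uniform realizer need not respect isomorphisms. One might therefore blame the presentation of the model, and hope to repair it by keeping only the natural families. Our main result, proved in Section~\ref{sec:natural}, is that this repair never works. Over every nontrivial PCA, there are a PER $U$ and an element of
\[\forall X.\,((X\to U)\to U)\to(((X\to U)\to U)\to U)\to U\]
that respects every total relation, in particular the graph of every map, but does not respect all relations (Theorem~\ref{thm:main}).

Throughout, a PCA is a PCA over the category of sets (see \cite{vanoosten}), and it is \emph{nontrivial} if it has more than one element. The Axiom of Choice is needed only to well-order $A$ in Lemma~\ref{lem:coloring}.

\section{PERs and Relations}\label{sec:pers}

In this section, we define the two interpretations of types, and we prove a lemma that allows us to change the parameters of a counterexample.

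We fix a nontrivial PCA $A$ and use the usual consequences of combinatory completeness. An abstraction $\lambda x.t$ is always defined, and $(\lambda x.t)a$ equals $t[a/x]$ whenever the latter is defined. We have an identity $\idn$, tuples $\tup{a,b}$ and $\tup{a,b,c}$, projections $\fst$ and $\snd$, and numerals, which we denote by $0,1,2,\ldots$. We have primitive recursion, and a case distinction on numerals that evaluates only the chosen branch. Distinct numerals are distinct elements, so $A$ is infinite.

For PERs $X$ and $Y$, the PER $X\to Y$ relates $f$ and $f'$ if $a\sim_X a'$ implies that $fa$ and $f'a'$ are defined and $fa\sim_Y f'a'$. Its elements are called \emph{maps}. For relations $R\colon X\leftrightarrow X'$ and $S\colon Y\leftrightarrow Y'$, the relation $R\to S$ consists of the pairs of maps $f\in X\to Y$ and $f'\in X'\to Y'$ such that $(fa,f'a')\in S$ for all $(a,a')\in R$. Arrows associate to the right. A PER $X$ is itself a relation $X\leftrightarrow X$, namely the \emph{identity relation}. The \emph{graph} of a map $f\in X\to X'$ is the total relation $\{(a,a')\mid a\in X,\ fa\sim_{X'}a'\}$. We write $N$ for equality on the numerals, and $\Delta$ for equality on the whole of $A$.

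\begin{defi}
\emph{Types} are built from variables using $\to$ and $\forall$. Let $\sigma$ be a type. An assignment of PERs $\vec{Y}$ to its free variables yields a PER $\sem{\sigma}(\vec{Y})$, and an assignment of relations $\vec{S}\colon\vec{Y}\leftrightarrow\vec{Y}'$ yields a relation $\rel{\sigma}(\vec{S})\colon\sem{\sigma}(\vec{Y})\leftrightarrow\sem{\sigma}(\vec{Y}')$, as follows.
\begin{itemize}
\item[(i)] Variables are interpreted by the assignment, and arrows as above.
\item[(ii)] $\sem{\forall X.\sigma}(\vec{Y})$ is the intersection of the $\sem{\sigma}(X,\vec{Y})$ over all PERs $X$.
\item[(iii)] $\rel{\forall X.\sigma}(\vec{S})$ consists of the pairs of $e\in\sem{\forall X.\sigma}(\vec{Y})$ and $e'\in\sem{\forall X.\sigma}(\vec{Y}')$ such that $(e,e')\in\rel{\sigma}(R,\vec{S})$ for all relations $R\colon X\leftrightarrow X'$.
\end{itemize}
A closed term is interpreted by erasing its types and reading the result as an element of $A$. \fin
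\end{defi}

We use the same letter for a type variable and for the PER assigned to it. Both interpretations commute with the substitution of types for variables.

\begin{defi}\label{def:parametric}
(Cf.\ \cite{reynolds}, \cite{bfss}.)
\begin{itemize}
\item[(i)] The PER model over $A$ is \emph{parametric} if $\rel{\sigma}(\vec{Y})=\sem{\sigma}(\vec{Y})$ for all types $\sigma$ and all PERs $\vec{Y}$.
\item[(ii)] An element $e\in\sem{\sigma}(\vec{Y})$ is \emph{parametric} if $(e,e)\in\rel{\sigma}(\vec{Y})$.
\item[(iii)] An element $e\in\sem{\forall X.\sigma}(\vec{Y})$ \emph{respects} a relation $R$ if $(e,e)\in\rel{\sigma}(R,\vec{Y})$. \fin
\end{itemize}
\end{defi}

The equation in (i) is known as \emph{identity extension}. It holds automatically if $\sigma$ has no quantifiers. In a parametric model, every element is parametric.

\begin{rem}
Let $\mathcal{P}$ be the set of all PERs, and let $\nabla\mathcal{P}$ be the corresponding constant assembly. By Section~5 of \cite{zoethout}, the slice $\asm(A)/\nabla\mathcal{P}$ is presented by a PCA over $\mathsf{Set}^{\mathcal{P}}$ whose filter is generated by the constant families of elements of $A$. A type $\sigma$ with one free variable determines an object $(\sem{\sigma}(X))_{X\in\mathcal{P}}$ of this slice. The right adjoint to pullback along $\nabla\mathcal{P}\to 1$ (see Section~6 of \cite{zoethout}) sends it to the assembly of families with a common realizer, which is the assembly presented by $\sem{\forall X.\sigma}$. Our proofs will work with the PERs directly. \fin
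\end{rem}

\begin{defi}
Let $S\colon Y\leftrightarrow Y$ and $S'\colon Y'\leftrightarrow Y'$. We call $(Y,S)$ a \emph{retract} of $(Y',S')$ if there are $i,r\in A$ with $(i,i)\in S\to S'$ and $(r,r)\in S'\to S$, such that $r(ia)\sim_Y a$ for all $a\in Y$. \fin
\end{defi}

\begin{lem}\label{lem:retract}
Suppose that $(Y_k,S_k)$ is a retract of $(Y'_k,S'_k)$ for $k=1,\ldots,n$. For every type $\sigma$ with free variables among $\vec{X},U_1,\ldots,U_n$, there are $i_\sigma,r_\sigma\in A$ with the following properties.
\begin{itemize}
\item[\textup{(i)}] For all PERs $\vec{X}$, the element $i_\sigma$ is a map $\sem{\sigma}(\vec{X},\vec{Y})\to\sem{\sigma}(\vec{X},\vec{Y}')$, the element $r_\sigma$ is a map in the other direction, and $r_\sigma(i_\sigma a)\sim a$.
\item[\textup{(ii)}] For all relations $\vec{R}$, these maps carry $\rel{\sigma}(\vec{R},\vec{S})$ and $\rel{\sigma}(\vec{R},\vec{S}')$ into one another.
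\item[\textup{(iii)}] $i_{\forall X.\sigma}=i_\sigma$ and $r_{\forall X.\sigma}=r_\sigma$.
\end{itemize}
In particular, two elements are related if and only if their images under $i_\sigma$ are related.
\end{lem}
\begin{proof}
For the variable $U_k$, take the given maps, and for any other variable, take $\idn$. Put
\[i_{\sigma\to\tau}=\lambda fx.\,i_\tau(f(r_\sigma x))\quad\mbox{and}\quad r_{\sigma\to\tau}=\lambda fx.\,r_\tau(f(i_\sigma x)),\]
and use (iii) as a definition. Then (i) and (ii) follow by induction on $\sigma$. The step for the quantifier goes through because $i_\sigma$ and $r_\sigma$ do not depend on $\vec{X}$ or $\vec{R}$.
\end{proof}

\begin{ex}\label{ex:nat}
Let $\Nat=\forall Z.\,Z\to(Z\to Z)\to Z$. Then $(N,N)$ is a retract of $(\sem{\Nat},\rel{\Nat})$. Indeed, let $i$ send $n$ to the $n$-fold iterator, which is parametric, and let $r$ apply its argument to $0$ and the successor map. The map $r$ sends related elements to the same numeral, as one sees by instantiating $Z$ with the identity relation on $N$. By Lemma~\ref{lem:retract}, it follows that $N\to N$ with its identity relation is a retract of $(\sem{\Nat\to\Nat},\rel{\Nat\to\Nat})$. \fin
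\end{ex}

\section{Closed Terms}\label{sec:terms}

Our first counterexample uses the PER $\Delta$, which leaves no element of $A$ unused and has only one code for each datum. The next lemma is elementary and may well have been noticed in work on dinaturality, so we claim no priority for it.

\begin{defi}
A pair $(j,o)$ of elements of $A$ is \emph{standard} if $ja=a$ and $oa=a$ for all $a\in A$. \fin
\end{defi}

\begin{lem}\label{lem:standard}
Let $X$ be a PER, let $j\sim j'$ in $\Delta\to X$, and let $o\sim o'$ in $X\to\Delta$. If $(j,o)$ is standard, then so is $(j',o')$.
\end{lem}
\begin{proof}
Every $a=ja$ belongs to $X$, and $a\sim_X b$ implies $a=oa=ob=b$. So $X=\Delta$, and equivalent maps $\Delta\to\Delta$ take the same values.
\end{proof}

\begin{ex}\label{ex:copy}
Let $\Delta'$ be equality on the set of pairs $\tup{0,a}$. Then $j_1=\lambda a.\tup{0,a}$ and $o_1=\snd$ are mutually inverse maps between $\Delta$ and $\Delta'$. The pair $(j_1,o_1)$ is not standard, since $j_1$ moves $\tup{1,0}$. \fin
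\end{ex}

\begin{thm}\label{thm:terms}
Consider the closed type
\[\zeta=\forall U.\,\forall X.\,\forall V.\,(U\to X)\to(X\to U)\to(\forall Y.\,(U\to Y)\to(Y\to U)\to V)\to V\]
and its two closed terms, written without type annotations,
\[t_1=\lambda jok.\,k\,j\,o\quad\mbox{and}\quad t_2=\lambda jok.\,k\,(\lambda u.u)\,(\lambda u.\,o(ju)).\]
Over every nontrivial PCA, $t_1$ and $t_2$ are related by $\rel{\zeta}$, but they are not equivalent in $\sem{\zeta}$.
\end{thm}
\begin{proof}
Let $R_U\colon U\leftrightarrow U'$, $R_X\colon X\leftrightarrow X'$ and $R_V\colon V\leftrightarrow V'$ be relations, and let $(j,j')$, $(o,o')$ and $(k,k')$ be related arguments. Define $S\colon X\leftrightarrow U'$ as the set of pairs $(x,u')$ with $u'\in U'$ and $(x,j'u')\in R_X$. Then $(j,\lambda u.u)\in R_U\to S$ and $(o,\lambda u.\,o'(j'u))\in S\to R_U$. Instantiating $Y$ with $S$ gives $(t_1jok,\,t_2j'o'k')\in R_V$. So the two terms are related.

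To separate them, take $U=\Delta$ and $X=\Delta'$. Let $V$ be the PER on all pairs $\tup{j,o}$ whose two classes are the standard and the nonstandard pairs. By Lemma~\ref{lem:standard}, the element $k=\lambda jo.\tup{j,o}$ belongs to $(\Delta\to Y)\to(Y\to\Delta)\to V$ for every $Y$. But $t_1j_1o_1k$ is nonstandard, whereas $t_2j_1o_1k$ is standard.
\end{proof}

The first half of this proof is also a derivation of $t_1=t_2$ in the logic of \cite{pa}. So that logic is unsound for every nontrivial PER model, even for equations between closed terms.

\section{Closed Types}\label{sec:types}

The elements $t_1$ and $t_2$ are themselves parametric, as all definable elements are. The culprit $k$ is not, but its type involves the ad hoc PER $V$. In this section, we find a non-parametric element of a closed type.

Over $\mathcal{K}_1$ and $\mathcal{K}_2$, being nonstandard is semidecidable. So we look for a closed type that can record whether a search succeeds, without recording when it succeeds. We will use the existential type
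\[\pi=\forall V.\,\bigl(\forall Y.\,(Y\to Y\to N)\to(N\to(Y\to N)\to N)\to V\bigr)\to V,\]
whose free variable $N$ is interpreted, for now, by the numerals. Until Theorem~\ref{thm:closed}, the PCA is still arbitrary.

\begin{defi}
A \emph{structure} on a PER $Y$ is a pair $(K,F)$ with $K\in Y\to Y\to N$ and $F\in N\to(Y\to N)\to N$. Given such a pair, we define $h_0,h_1,\ldots\in Y\to N$ by
\[h_0=\lambda y.1\quad\mbox{and}\quad h_{k+1}=\lambda x.\,F\,k\,(\lambda y.\,\mbox{if }h_ky=0\mbox{ then }0\mbox{ else }Kxy).\]
The structure is \emph{deep on $Y$} if, for every $k$, we have $F\,k\,(\lambda y.0)=0$ and there is an $x\in Y$ with $h_kx\neq0$. \fin
\end{defi}

A structure determines an element $\pack(K,F)=\lambda v.\,vKF$ of $\sem{\pi}(N)$. If two structures on the same PER are componentwise equivalent, then they determine equivalent elements.

\begin{lem}\label{lem:deep}
Let $(K,F)$ and $(K',F')$ be structures on $Y$ and $Y'$ respectively. Suppose that
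\begin{itemize}
\item[\textup{(a)}] $K=K'$ and $F=F'$ as elements of $A$, or
\item[\textup{(b)}] the structures are componentwise related with respect to some $R\colon Y\leftrightarrow Y'$.
\end{itemize}
Then $(K,F)$ is deep on $Y$ if and only if $(K',F')$ is deep on $Y'$.
\end{lem}
\begin{proof}
By symmetry, it suffices to prove one direction, so let $(K,F)$ be deep. In both cases, $F'\,k\,(\lambda y.0)=0$ for all $k$. Write $h'_k$ for the maps associated with $(K',F')$, and suppose that some $h'_k$ vanishes on $Y'$. Pick $x\in Y$ with $h_{k+1}x\neq0$, and let
\[g=\lambda y.\,\mbox{if }h_ky=0\mbox{ then }0\mbox{ else }Kxy.\]
Then $g\in Y\to N$ and $Fkg\neq0$.

In case (a), we have $h_k=h'_k$. So $g$ is also a map $Y'\to N$, and as such it is equivalent to $\lambda y.0$. (It does not matter whether $x\in Y'$, since $Kxy$ is never evaluated for $y\in Y'$.) Hence $Fkg=0$.

In case (b), induction on $k$ gives $(h_k,h'_k)\in R\to N$. So $h_ky=0$ whenever $(y,y')\in R$, which means that $(g,\lambda y.0)\in R\to N$. Hence $Fkg=F'\,k\,(\lambda y.0)=0$. In both cases, we have a contradiction.
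\end{proof}

Let $Y_\infty$ be equality on the pairs $\tup{k,b}$, where $k$ is a numeral and $b\in\{0,1\}$. For $n\in\mathbb{N}\cup\{\infty\}$, choose a structure $(K,F_n)$ on $Y_\infty$ with
\[K\tup{k,b}\tup{l,c}=\begin{cases}1&\mbox{if }k=l+1\mbox{ and }c=1,\\0&\mbox{otherwise,}\end{cases}
\qquad
F_n\,k\,g=\begin{cases}1&\mbox{if }k<n\mbox{ and }g\tup{k,0}\neq g\tup{k,1},\\0&\mbox{otherwise.}\end{cases}\]
Here $F_n\,k\,g$ applies $g$ only to the two displayed arguments, and only if $k<n$. We put $p_n=\pack(K,F_n)$. The device of hiding two points behind a functional that merely compares the values of a predicate is familiar from the work of Pitts and Stark on local names (\cite{pittsstark}). We use infinitely many such pairs, each of which can be told apart only with the help of the next.

\begin{prop}\label{prop:tower}
For every finite $n$, the elements $p_n$ and $p_0$ are equivalent in $\sem{\pi}(N)$. On the other hand, $(p_\infty,p_0)\notin\rel{\pi}(N)$.
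\end{prop}
\begin{proof}
Let $Y_n$ be obtained from $Y_\infty$ by deleting the pairs $\tup{k,b}$ with $k>n$, and identifying $\tup{n,0}$ with $\tup{n,1}$. The value $K\tup{k,b}\tup{l,c}$ never depends on $b$, and for $k\leq n$, it depends on $c$ only if $l<n$. So $K\in Y_n\to Y_n\to N$. Every map $g\in Y_n\to N$ satisfies $g\tup{n,0}=g\tup{n,1}$, so $F_{n+1}$ and $F_n$ are equivalent in $N\to(Y_n\to N)\to N$. Therefore $p_{n+1}\sim p_n$, and the first claim follows.

Let $V$ consist of the pairs $\tup{K',F'}$ that are a structure on some PER, and let its two classes be the deep pairs and the remaining ones. By case (a) of Lemma~\ref{lem:deep}, this is well defined. By case (b), the element $v=\lambda K'F'.\tup{K',F'}$ sends related structures to equivalent elements of $V$. This applies in particular to equivalent structures on one PER. So $v$ is a valid argument for elements of $\sem{\pi}(N)$, and it is related to itself when $V$ carries the identity relation.

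If $p_\infty$ and $p_0$ were related, then we would get $\tup{K,F_\infty}\sim_V\tup{K,F_0}$. But for $(K,F_\infty)$, induction on $k$ gives $h_k\tup{k,0}=h_k\tup{k,1}=1$, so this structure is deep. For $(K,F_0)$, the map $h_1$ vanishes, so this structure is not deep.
\end{proof}

\begin{thm}\label{thm:closed}
Let $A$ be $\mathcal{K}_1$ or $\mathcal{K}_2$, and write $\delta=\Nat\to\Nat$. Then the closed type
\[\forall X.\,(\delta\to X)\to(X\to\delta)\to\pi[\Nat/N]\]
has an element that is not parametric.
\end{thm}
\begin{proof}
Let $\theta=\forall X.\,(U\to X)\to(X\to U)\to\pi$. We first find a non-parametric element of $\sem{\theta}(\Delta,N)$.

Given $j\in\Delta\to X$ and $o\in X\to\Delta$, we can run a sequence of decidable tests, all of which succeed if and only if $(j,o)$ is standard. In $\mathcal{K}_1$, the $k$th test asks whether $jk=k$ and $o(jk)=k$. In $\mathcal{K}_2$, we effectively enumerate the pairs $(\alpha,m)$ consisting of an eventually zero sequence and a number, and we ask whether $j\alpha$ and $o(j\alpha)$ both agree with $\alpha$ at $m$. This suffices because $j$ and $o\circ j$ are total continuous functions on Baire space, and the eventually zero sequences are dense. In either case, the tests are computed from $j$ and $o$ without reference to $X$.

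Let $F_{j,o}\,k\,g$ run the tests $0,\ldots,k$, and return $F_\infty\,k\,g$ if they all succeed, and $0$ otherwise. Define
\[e=\lambda jo.\,\pack(K,F_{j,o}).\]
On $Y_\infty$, the element $F_{j,o}$ is equivalent to $F_n$, where $n$ is the index of the first test that fails, and $n=\infty$ if there is none. By Proposition~\ref{prop:tower}, we have $ejo\sim p_\infty$ if $(j,o)$ is standard, and $ejo\sim p_0$ otherwise. By Lemma~\ref{lem:standard}, equivalent arguments fall under the same case. So $e\in\sem{\theta}(\Delta,N)$.

Let $R\colon\Delta\leftrightarrow\Delta'$ be the graph of the map $j_1$ from Example~\ref{ex:copy}. Then $(\idn,j_1)\in\Delta\to R$ and $(\idn,o_1)\in R\to\Delta$. However, $e\,\idn\,\idn\sim p_\infty$ and $e\,j_1o_1\sim p_0$ are not related, by Proposition~\ref{prop:tower}. So $e$ is not parametric.

Finally, $\Delta$ is isomorphic to $N$ over $\mathcal{K}_1$, and to $N\to N$ over $\mathcal{K}_2$. In both cases, Example~\ref{ex:nat} shows that $(\Delta,\Delta)$ is a retract of $(\sem{\delta},\rel{\delta})$, and that $(N,N)$ is a retract of $(\sem{\Nat},\rel{\Nat})$. By Lemma~\ref{lem:retract}, the element $i_\theta e$ is as required.
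\end{proof}

\section{Naturality without Parametricity}\label{sec:natural}

The non-parametric elements found so far already fail to respect the isomorphism between $\Delta$ and $\Delta'$. In this section, we show that there is a second obstruction to parametricity, which survives when all maps are respected. We return to an arbitrary nontrivial PCA $A$.

\begin{thm}\label{thm:main}
There are a PER $U$ and an element of
\[\sem{\forall X.\,((X\to U)\to U)\to(((X\to U)\to U)\to U)\to U}(U)\]
that respects every total relation, but is not parametric.
\end{thm}

The proof occupies most of this section, so let us first describe the idea. We use a PER $W$ with three classes, and the relation on $W$ that forgets the third class. On $W$, we define two pairs of operations $(F,O_0)$ and $(F,O_1)$ that are related with respect to it. The values of $F$ are determined by the first two classes, but they cannot be \emph{computed} without the third. The operation $O_\mu$ attaches the mark $\mu$ to this third class. We show that any pair that behaves like these two, on any PER, must have marked points, and that their marks all agree. The mark is then an invariant which the relation fails to preserve.

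We construct $W$ by transfinite diagonalization, the method traditionally used to produce rigid spaces (see, e.g., \cite{degroot}). Call $f\in A$ \emph{total} if $fa$ is defined for all $a\in A$.

\begin{lem}\label{lem:coloring}
There is a surjection $\chi\colon A\to\{0,1,2\}$ with the following property. If $f\in A$ is total, and $u,h\colon\{0,1,2\}\to\{0,1,2\}$ satisfy $u(\chi(fa))=h(\chi(a))$ for all $a\in A$, then $h=u$ or $h$ is constant.
\end{lem}
\begin{proof}
Let $\kappa$ be the cardinality of $A$, and list the total elements as $(f_\alpha)_{\alpha<\kappa}$. At each stage $\alpha$, we assign a color to at most six new elements. So the set $Z$ of elements colored before stage $\alpha$ has cardinality less than $\kappa$. Call the elements outside $Z$ \emph{fresh}, write $f=f_\alpha$, and use the first of the following cases that applies.
\begin{itemize}
\item If $f$ fixes three fresh elements, then give them the colors $0$, $1$ and $2$. This forces $h=u$.
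\item If $f$ has the same value at three fresh elements, then give them the colors $0$, $1$ and $2$. This forces $h$ to be constant.
\item Otherwise, let $Z'\supseteq Z$ have cardinality less than $\kappa$. At most $2|Z'|+2$ fresh elements $a$ satisfy $fa\in Z'$ or $fa=a$. So there is an $a\notin Z'$ with $fa\notin Z'\cup\{a\}$. Using this three times, we find $a_0,a_1,a_2$ such that the six elements $a_c$ and $fa_c$ are fresh and distinct. Give $a_c$ the color $0$ and $fa_c$ the color $c$. This forces $u(c)=h(0)$ for all $c$, so $u$ is constant, and then so is $h$.
\end{itemize}
Elements that remain uncolored at the end get the color $0$. Each stage uses all three colors, so $\chi$ is surjective.
\end{proof}

Fix such a $\chi$, and choose $w_0,w_1,w_2\in A$ with $\chi(w_c)=c$. Let $W$ be the PER on all of $A$ given by $a\sim_W b$ iff $\chi(a)=\chi(b)$. We also use the coarser coloring $\rho(a)=\min(\chi(a),1)$. The lemma has the following consequences.
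\begin{itemize}
\item[(W1)] Every map $W\to W$ is equivalent to the identity or to a constant.
\item[(W2)] If $f$ is total and $\rho(fa)=h(\chi(a))$ for all $a$, where $h(0)=h(1)$, then $h$ is constant.
\item[(W3)] Every map $W\to N$ is constant.
\end{itemize}
For (W1), take $u$ to be the identity, and for (W2), take $u(c)=\min(c,1)$. For (W3), let $f\in W\to N$, and consider the map that sends $a$ to $w_1$ if $fa=fw_0$, and to $w_0$ otherwise. It is not equivalent to the identity, so it is constant by (W1).

Define the relation $R\colon W\leftrightarrow W$ by
\[R=\{(a,b)\mid\chi(a)=\chi(b)\neq2\}.\]
For any PER $Z$, we call two maps $W\to Z$ \emph{close} if they are related by $R\to Z$, that is, if their values are equivalent at all arguments of color $0$ or $1$. Closeness is an equivalence relation on maps, and equivalent maps are close.

\begin{defi}
\begin{itemize}
\item[(i)] The PER $D$ consists of all pairs $\tup{x,t}$. We put $\tup{x,t}\sim_D\tup{x',t'}$ if $\chi(x)=\chi(x')$ and $\rho(t)=\rho(t')$, and moreover $\chi(t)=\chi(t')$ in case $\chi(x)=2$.
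\item[(ii)] The PER $E$ consists of the triples $\tup{m,l_0,l_1}$ such that $l_{\rho(m)}0$ is defined and belongs to $D$. We call $\rho(m)$ the \emph{side} of the triple, and $l_{\rho(m)}0$ its \emph{content}. Two triples are equivalent if they have the same side and equivalent contents.
\item[(iii)] For a PER $X$, we write $C(X)=(X\to D)\to E$.
\item[(iv)] An element $s\in C(W)$ is \emph{stable} if $sg\sim_E sg'$ for all close maps $g,g'\in W\to D$. \fin
\end{itemize}
\end{defi}

Stability depends only on the class of $s$. For $m,x_0,x_1\in A$ and $j\in\{0,1\}$, put
\[\sel(m,x_0,x_1)=\lambda g.\tup{m,\ \lambda d.\,gx_0,\ \lambda d.\,gx_1}\quad\mbox{and}\quad\sel_j=\lambda x.\,\sel(w_j,x,x).\]
Then $\sel_j$ is a map $X\to C(X)$ for every PER $X$. Moreover:
\begin{equation}\label{eq:sel}
\mbox{if }\rho(m)=j\mbox{ and }x_j\in X,\mbox{ then }\sel(m,x_0,x_1)\sim\sel_jx_j\mbox{ in }C(X).
\end{equation}
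Here the other argument $x_{1-j}$ need not belong to $X$, since $E$ puts no condition on the unselected component.

\begin{lem}\label{lem:unstable}
Let $j\in\{0,1\}$, and let $f\in W\to C(W)$ be close to $\sel_j$. Then $fw_2$ is not stable.
\end{lem}
\begin{proof}
For $t\in A$, consider $g_t=\lambda x.\tup{x,t}\in W\to D$. The class of $fxg_t$ in $E$ depends only on $\chi(x)$ and $\chi(t)$. If $\chi(x)\neq2$, then $fxg_t$ has side $j$, and its content is equivalent to $\tup{x,t}$. By (W2), its side is $j$ for all $x$. We can therefore compute its content $\tup{a(x,t),b(x,t)}$ from $x$ and $t$ by an element of $A$.

Fix $t$. The map $x\mapsto a(x,t)$ from $W$ to $W$ preserves the colors $0$ and $1$, so (W1) gives $\chi(a(w_2,t))=2$. The value $\rho(b(x,t))$ depends only on $\chi(x)$, and it equals $\rho(t)$ if $\chi(x)\neq2$. So (W2) gives $\rho(b(w_2,t))=\rho(t)$.

Since $\chi(a(w_2,t))=2$, the definition of $D$ shows that $t\mapsto b(w_2,t)$ is a map $W\to W$. It preserves $\rho$, so by (W1), it preserves all colors. Hence $fw_2g_{w_1}$ and $fw_2g_{w_2}$ have inequivalent contents. But $g_{w_1}$ and $g_{w_2}$ are close.
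\end{proof}

\begin{defi}
\begin{itemize}
\item[(i)] The PER $B$ consists of the pairs $\tup{\mu,s}$ with $\mu\in\{0,1\}$ and $s\in C(W)$. We put $\tup{\mu,s}\sim_B\tup{\mu',s'}$ if $s\sim s'$, and moreover $\mu=\mu'$ in case $s$ is not stable.
\item[(ii)] The PER $G$ consists of the triples $\tup{s,t,u}$ with $s\in C(W)$ and $t,u\in A$, such that $u$ is the numeral $\chi(t)$ in case $s$ is not stable. We put $\tup{s,t,u}\sim_G\tup{s',t',u'}$ if $s\sim s'$ and $\chi(t)=\chi(t')$.
\item[(iii)] The PER $H$ consists of the maps $W\to G$, two of them being equivalent if they are close.
\item[(iv)] A \emph{package} on a PER $X$ is a pair $(F,O)$ with $F\in(X\to G)\to H$ and $O\in C(X)\to B$. Packages $(F,O)$ on $X$ and $(F',O')$ on $X'$ are \emph{related by} $S\colon X\leftrightarrow X'$ if $(F,F')\in(S\to G)\to H$ and $(O,O')\in((S\to D)\to E)\to B$. \fin
\end{itemize}
\end{defi}

\begin{ex}\label{ex:packages}
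For $\mu\in\{0,1\}$, let $O_\mu=\lambda s.\tup{\mu,s}$. Then $(\idn,O_0)$ and $(\idn,O_1)$ are packages on $W$, and they are related by $R$. Indeed, $(\idn,\idn)\in(R\to G)\to H$ holds by the definition of $H$. Now let $(s,s')\in(R\to D)\to E$, so that $sg\sim s'g'$ for all close $g$ and $g'$. Then $s\sim s'$ and $s$ is stable, so $O_0s\sim_B O_1s'$. \fin
\end{ex}

Given a package $(F,O)$ on $X$, an index $j\in\{0,1\}$ and elements $t,u\in A$, we write
\[g^O_j(t,u)=\lambda x.\tup{\snd(O(\sel_jx)),\ t,\ u}.\]
For each color $c$, the element $g^O_j(w_c,c)$ is a map $X\to G$.

\begin{defi}
Let $(F,O)$ be a package on $X$.
\begin{itemize}
\item[(i)] The package is \emph{typical} if, for all $j\in\{0,1\}$ and $c\in\{0,1,2\}$,
\[F(g^O_j(w_c,c))\ \sim_H\ \lambda x.\tup{\sel_jx,w_c,c}.\]
\item[(ii)] A \emph{$j$-witness} in $X$ is an $x\in X$ such that $\snd(O(\sel_jx))$ is not stable. Its \emph{mark} is the numeral $\fst(O(\sel_jx))$. \fin
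\end{itemize}
\end{defi}

Observe that the condition in (i) does not mention $X$. Both packages from Example~\ref{ex:packages} are typical, and every witness for $(\idn,O_\mu)$ has the mark $\mu$.

\begin{lem}\label{lem:witness}
A typical package on $X$ has both a $0$-witness and a $1$-witness in $X$.
\end{lem}
\begin{proof}
Suppose that $(F,O)$ is typical and has no $j$-witness in $X$. Let $t\in A$ and $c=\chi(t)$. For every $x\in X$, the element $\snd(O(\sel_jx))$ is stable, so $G$ puts no condition on the third component. Hence $g^O_j(t,0)$ is a map $X\to G$, and it is equivalent to $g^O_j(w_c,c)$. It follows that $f_t=F(g^O_j(t,0))$ is a map $W\to G$ that is close to $\lambda x.\tup{\sel_jx,w_c,c}$.

The first component of $f_t$ is a map $W\to C(W)$ close to $\sel_j$. By Lemma~\ref{lem:unstable}, its value at $w_2$ is not stable. The second component of $f_t$ is a map $W\to W$ that sends the colors $0$ and $1$ to $c$. By (W1), its value at $w_2$ also has color $c$. Since $f_tw_2\in G$, the third component of $f_tw_2$ must be the numeral $c$.

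But $f_tw_2$ is computed from $t$ by an element of $A$. So $t\mapsto\chi(t)$ is a map $W\to N$, which contradicts (W3).
\end{proof}

\begin{lem}\label{lem:mark}
Let $(F,O)$ be a package on both $X$ and $X'$. Then any $0$-witness $x$ in $X$ and any $1$-witness $x'$ in $X'$ have the same mark.
\end{lem}
\begin{proof}
For $m\in A$, put $s_m=\sel(m,x,x')$. If $\rho(m)=0$, then $s_m\sim\sel_0x$ in $C(X)$ by \eqref{eq:sel}. So $Os_m$ is defined and equivalent in $B$ to $O(\sel_0x)$. The second component of the latter is not stable, so $\fst(Os_m)$ is the mark of $x$. If $\rho(m)=1$, then the same argument in $C(X')$ shows that $\fst(Os_m)$ is the mark of $x'$. Thus $m\mapsto\fst(Os_m)$ is a map $W\to N$, and it is constant by (W3).
\end{proof}

Let $(F,O)$ be a typical package on $X$. By Lemma~\ref{lem:witness} and the case $X=X'$ of Lemma~\ref{lem:mark}, all its witnesses in $X$ have the same mark. By the general case of Lemma~\ref{lem:mark}, this mark is the same for all PERs on which $(F,O)$ is a package. We denote it by $\nu(F,O)$. For a package that is not typical, we put $\nu(F,O)=2$. In either case, $\nu(F,O)$ depends only on the two elements $F,O\in A$.

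\begin{lem}\label{lem:total}
If packages $(F,O)$ on $X$ and $(F',O')$ on $X'$ are related by a total relation $S\colon X\leftrightarrow X'$, then $\nu(F,O)=\nu(F',O')$.
\end{lem}
\begin{proof}
If $(x,x')\in S$, then $(\sel_jx,\sel_jx')\in(S\to D)\to E$, and therefore
\begin{equation}\label{eq:same}
O(\sel_jx)\sim_B O'(\sel_jx').
\end{equation}
It follows that $g^O_j(w_c,c)$ and $g^{O'}_j(w_c,c)$ are related by $S\to G$, so their images under $F$ and $F'$ are equivalent in $H$. Hence either both packages are typical, or neither is. In the first case, take a $0$-witness $x\in X$. Since $S$ is total, there is an $x'$ with $(x,x')\in S$. By \eqref{eq:same}, this $x'$ is a $0$-witness for $(F',O')$ with the same mark.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ consist of the pairs $\tup{F,O}$ that are a package on some PER, two pairs being equivalent if $\nu$ has the same value on them. Consider the type
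\[\sigma=\forall X.\,((X\to G)\to H)\to(((X\to D)\to E)\to B)\to V,\]
with its six free variables interpreted by the PERs of the same name, and let $e=\lambda FO.\tup{F,O}$. Lemma~\ref{lem:total}, applied to identity relations, shows that $e$ is an element of this type. The same lemma shows that $e$ respects every total relation. But $e$ does not respect $R$, because the packages from Example~\ref{ex:packages} are related by $R$, whereas $\nu(\idn,O_0)=0$ and $\nu(\idn,O_1)=1$.

It remains to merge the parameters. Let $U$ be the disjoint sum of $G$, $H$, $D$, $E$, $B$ and $V$, formed by tagging their elements with six different numerals. Each summand is nonempty, so it is a retract of $U$ with respect to the identity relations: the retraction sends the other summands to a fixed element. By Lemma~\ref{lem:retract}, the element $i_\sigma e$ belongs to $\sem{\sigma}(U,\ldots,U)$, and it respects exactly the same relations as $e$.
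\end{proof}

\begin{rem}
The type in Theorem~\ref{thm:main} has a single quantifier, which is outermost. So the counterexample persists if the intersection is cut down to the elements that respect isomorphisms, or the graphs of all maps, or all total relations. It also persists if the quantifier ranges only over a class that contains an isomorphic copy of every PER. Indeed, we can transport $R$ and the two packages to a copy of $W$, which does not change $\nu$ by Lemma~\ref{lem:total}, and we can replace $U$ by a copy using Lemma~\ref{lem:retract}. In particular, the construction of \cite{bfss} needs relations that are not total, over every nontrivial PCA. \fin
\end{rem}

\begin{rem}
Two refinements remain open. We do not know whether Theorem~\ref{thm:closed} holds for every nontrivial PCA. We also do not know whether the parameter $U$ in Theorem~\ref{thm:main} can be eliminated, that is, whether identity extension still fails at some closed type when every quantifier is restricted to the elements that respect isomorphisms. \fin
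\end{rem}

\end{document}
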